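\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Exact chiral topological superfluidity with repulsive fermions in a superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral superfluids are sought for the Majorana modes bound to their vortices. Mean-field, perturbative and numerical calculations indicate that repulsive fermions can form them. Here we prove that they can. We construct a two-dimensional lattice model of two fermion species that contains only single-particle terms and a finite, finite-range repulsion between the species, and we find its ground state exactly. This state has off-diagonal long-range order, a nonzero stiffness, and gapped Bogoliubov quasiparticles with Chern number $\pm1$. On a torus it favors an odd particle number for periodic boundary conditions and an even number for the other three, by an energy that stays finite in the thermodynamic limit. The model is an existence proof: its couplings are tuned and its unit cell is very large.
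\end{abstract}

\maketitle

\paragraph*{Introduction.--}

A two-dimensional (2D) superfluid (SF) of fermions can be topologically nontrivial. The basic example is the weak-pairing $p_x+\ii p_y$ phase of Read and Green \cite{read}. Its quasiparticles have an odd Chern number, its vortices carry Majorana modes, and the fermion parity of its ground state (GS) on a torus depends on the boundary conditions. These properties are usually derived from a Bogoliubov--de Gennes (BdG) Hamiltonian, which presupposes pairing and does not conserve particle number.

Repulsion has long been considered as a source of pairing \cite{little,kohn}. Isaev, Kaufman, Ortiz and Rey \cite{isaev} proposed to obtain a topological SF (TSF) by letting itinerant $g$-atoms repel $e$-atoms that are trapped one per cluster of wells. Their $e$-atoms must be prepared in an excited state. The induced attraction is computed to second order, and the 2D chiral phase is found in mean-field theory. Later evidence for pairing from repulsion comes from expansions in a small parameter \cite{crepel}, and for its chiral form from renormalization-group, diagrammatic and numerical studies \cite{he,gallegos,pichler,wang26}. Exact number-conserving TSFs are also known, but they use attractive or pair-exchange terms \cite{ortiz,iemini,lang,wang17} or a superconducting reservoir \cite{lapa}. Closest to our aim, Han {\it et al.} \cite{han} found exact chiral GSs of an attractive interaction projected onto a flat band. They left uniqueness and the quasiparticle gap unproved, and obtained their lower bound on the stiffness numerically.

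Here we show that the ingredients of Ref.~\cite{isaev}, namely localized atoms, itinerant atoms and $e$-$g$ repulsion, produce a chiral TSF exactly. To our knowledge this is the first such proof for repulsive fermions. It improves on the results above in four ways:
(i) the TSF is the unique GS, so no excited state has to be prepared;
(ii) all couplings are finite, and there is no expansion, band projection or mean-field step;
(iii) long-range order, stiffness and the pairing gap are all proved, with bounds uniform in the system size;
(iv) the BdG spectrum is an exact part of the many-body spectrum.

The construction draws on several known ideas. The localized atoms form a Kitaev spin liquid \cite{kitaev,yao}, written with diagonal interactions as in the work of Verresen and Vishwanath \cite{vv,verresen}. Each itinerant atom binds an emergent fermion, and the resulting bosons condense. This is the picture of Senthil and Fisher \cite{senthil}, known to yield a chiral superconductor in mean-field theory \cite{choi}. We enforce the binding with flat-band constraints \cite{tasaki,childs} and non-perturbative gadgets \cite{ocko} of Rokhsar--Kivelson type \cite{rk}. Two steps are new. One is a constraint by which an $e$-atom forces an itinerant orbital to be {\it occupied}. The other makes all the constraints density-density terms while leaving the chiral sector exactly solvable.

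\paragraph*{Chiral SF in a 2D superlattice.--}

Consider an $L\times L$ square lattice on a torus, with $L$ even. It has $N_s=L^2$ sites $i$, and bonds $b=(i,j)$ with $j=i+{\bm e}_x$ or $i+{\bm e}_y$. Each bond carries a finite cluster of wells with one $e$-atom (the bond atom). Each site carries a finite cluster with one $g$-atom (the site atom). No atom tunnels into or out of a cluster. A further $N=\nu N_s$ $g$-atoms are itinerant and move in a separate, connected network of wells. Up to a constant, the Hamiltonian is
\begin{equation}
 H=-\sum_{pq}J^e_{pq}\,e^\dag_pe_q-\sum_{xy}J^g_{xy}\,g^\dag_xg_y+\sum_{px}U_{px}\,n^e_p\,n^g_x,\qquad U_{px}\ge0.
 \label{eq:H}
\end{equation}
The Hermitian matrices $J^{e}$ and $J^{g}$ include the well depths. Fluxes $\varphi=(\varphi_x,\varphi_y)$ through the torus enter as Peierls phases of the itinerant atoms, and $E_N(\varphi)$ is the GS energy.

Below, $c$ and $C$ are positive constants, independent of $L$, $N$ and $\varphi$, whose values may change from line to line. The symbol $\delta_L$ denotes a quantity that decays faster than any power of $L$. For $\varphi\in\{0,\pi\}^2$ we call $N$ {\it matched} if it is odd when $\varphi=(0,0)$ and even in the other three cases.

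Our main result is that the couplings in Eq.~\eqref{eq:H} can be chosen finite, periodic, of finite range and independent of $L$, so that the following statements hold for all large even $L$ and all $0<N<N_s$.

{\bf (A)} {\it Pairing gap and parity switch.} Let $\varphi\in\{0,\pi\}^2$. For matched $N$ the GS is unique, and its energy ${\cal E}(\varphi)$ does not depend on $N$. The four values ${\cal E}(\varphi)$ agree within $\delta_L$. For unmatched $N$,
\begin{equation}
 E_N(\varphi)\ge{\cal E}(\varphi)+\min\{\Delta,\;c\,\nu(1-\nu)\},
 \label{eq:gap}
\end{equation}
where $\Delta>0$ is independent of $L$.

{\bf (B)} {\it Long-range order.} Let $B_b=g_jg_i$ remove two itinerant atoms from designated wells at the ends of $b$. For matched $N$ and any two bonds without a common site,
\begin{equation}
 \langle B_b^\dag B_{b'}\rangle=z_b^*z_{b'}\,R_{bb'}\,
 \frac{N(N-1)(N_s-N)(N_s-N-1)}{N_s(N_s-1)(N_s-2)(N_s-3)},\qquad R_{bb'}\ge c,
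 \label{eq:odlro}
\end{equation}
with $|z_b|=1$. At $\varphi=0$ one has $z_b=\zeta_b$, where $\zeta_b=1$ on $x$-bonds and $\zeta_b=\ii$ on $y$-bonds. Hence, at fixed $\nu$, the two-body density matrix of the bare atoms has an eigenvalue of order $N$, which is Yang's criterion \cite{yang}.

{\bf (C)} {\it Stiffness.} For every $\varphi$,
\begin{equation}
 E_N(\varphi)\ge{\cal E}(0)+c\,\nu(1-\nu)\,(\sin^2\varphi_x+\sin^2\varphi_y)-\delta_L .
 \label{eq:stiff}
\end{equation}

{\bf (D)} {\it Chiral quasiparticles.} For $\varphi\in\{0,\pi\}^2$, the $N$-particle space has an invariant subspace on which $H$ equals one parity sector of a finite-range BdG Hamiltonian with bulk gap $\Delta$ and Chern number $\pm1$. For matched $N$ this subspace contains the GS.

\paragraph*{Neutral fermions and the condensate.--}

The motional states of a localized atom form a finite-dimensional space, and any Hermitian operator on it is a tunneling matrix. We may therefore label this space as we please.

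A {\it link} joins a site atom $i$ to an adjacent bond atom $b$. For each link we introduce Majorana operators $\beta_{ib},\chi_{ib}$ on the site atom and $\beta_{bi},\chi_{bi}$ on the bond atom. The parities of these two modes are $Z_{ib}=\ii\beta_{ib}\chi_{ib}$ and $Z_{bi}=\ii\beta_{bi}\chi_{bi}$. Each site atom has one more fermion mode $f_i$. Every atom also has a {\it register}, a finite set of states of definite fermion parity that records the positions of nearby itinerant atoms. The state space of an atom is the even-parity subspace of all these factors, multiplied by an auxiliary factor (see Methods).

The operators $u_{ib}=\ii\beta_{ib}\beta_{bi}=\pm1$ form a static $\mathbb Z_2$ gauge field. As in Ref.~\cite{kitaev}, projection onto even parity at every atom leaves one sector for each gauge class of $u$. Within a sector the only remaining constraint is the product of the local ones,
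\begin{equation}
 {\cal P}_\chi{\cal P}_{\rm reg}=1,\qquad
 {\cal P}_\chi=(-1)^{\sum_if_i^\dag f_i}\prod_{\rm links}Z_{ib}Z_{bi},
 \label{eq:gauss}
\end{equation}
where ${\cal P}_{\rm reg}$ is the total parity of the registers and $Z_{ib}Z_{bi}=-\ii u_{ib}\chi_{ib}\chi_{bi}$.

Let $u_b=u_{ib}u_{jb}$, and let $n_v$ be the number of plaquettes on which $W=\prod_bu_b=-1$. Let $\varphi_b$ equal $\varphi_x$ or $\varphi_y$ on the bonds that cross the corresponding seam of the torus, and zero elsewhere. When $n_v=0$, we write $\e^{\ii\Theta_x}$ and $\e^{\ii\Theta_y}$ for the products of $u_b\e^{\ii\varphi_b}$ along a row and along a column.

The model has three building blocks, whose properties are derived in Methods. The first describes neutral fermions:
\begin{equation}
 H_\chi=\sum_i(2f_i^\dag f_i-1)+\ii\sum_{b=(i,j)}\bigl(\gamma_{ib}\chi_{ib}+\chi_{bi}\chi_{bj}+\gamma_{jb}\chi_{jb}\bigr)-\sum_{\rm links}Z_{ib}Z_{bi},
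 \label{eq:Hchi}
\end{equation}
with $\gamma_{ib}=\zeta_b^{1/2}f_i^\dag+{\rm h.c.}$ and $\gamma_{jb}=-\ii\zeta_b^{1/2}f_j^\dag+{\rm h.c.}$ It is quadratic in each sector. For $n_v=0$ it is gapped and has Chern number $\pm1$. Its GS then has ${\cal P}_\chi=-1$ if $u$ is periodic in both directions, and ${\cal P}_\chi=+1$ otherwise. In any sector, its lowest eigenvalue over both parities obeys
\begin{equation}
 |E_\chi(u)-\epsilon_0N_s|\le Cn_v+\delta_L,
 \label{eq:Echi}
\end{equation}
with a constant $\epsilon_0$.

The second block is a sum $K$ of local non-negative terms. In each sector it acts only on the registers and the itinerant atoms, so it commutes with $H_\chi$. There is a projector $P$ onto {\it legal} states of these degrees of freedom, all of which have ${\cal P}_{\rm reg}=(-1)^N$, such that
\begin{align}
 K&\ge c\,[\,n_v+(1-P)\,],\label{eq:K1}\\
 K&\ge c\,\nu(1-\nu)\Bigl(\sin^2\frac{\Theta_x}{2}+\sin^2\frac{\Theta_y}{2}\Bigr)\quad\text{if }n_v=0.\label{eq:K2}
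\end{align}
If $n_v=0$ and $\Theta_x=\Theta_y=0$, then $K$ has exactly one zero mode $\ket{\Phi_N}$ for each $N$. This state is legal and satisfies Eq.~\eqref{eq:odlro}.

The third block is a non-negative operator $H_{\rm aux}$ on the auxiliary factors, with a unique zero mode $\ket{\rm aux}$. For every sufficiently small $t>0$ there is a Hamiltonian of the form \eqref{eq:H} such that
\begin{equation}
 H\ge tH_\chi+c\,(K+H_{\rm aux}),\qquad H=tH_\chi\ \text{ on }\ \ker(K+H_{\rm aux}),
 \label{eq:main}
\end{equation}
with $c$ independent of $t$. We fix $t$ once, independently of $L$ and $N$. Nothing is expanded in it.

\paragraph*{Ground state and its topology.--}

Statements (A)--(D) follow by examining the right-hand side of the inequality \eqref{eq:main} in each sector.

If $n_v>0$, Eqs.~\eqref{eq:Echi} and \eqref{eq:K1} bound it below by $t\epsilon_0N_s+(c-Ct)n_v-\delta_L$. We take $t<c/2C$, so that these sectors lie a finite distance above $t\epsilon_0N_s$.

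There are four sectors with $n_v=0$. In each of them $\Theta_{x}$ equals $\varphi_{x}$ or $\varphi_{x}+\pi$, so $\sin^2(\Theta_{x}/2)\ge\frac14\sin^2\varphi_{x}$, and likewise for $y$. Equations \eqref{eq:Echi} and \eqref{eq:K2} then give (C) with $t\epsilon_0N_s$ in place of ${\cal E}(0)$.

Now let $\varphi\in\{0,\pi\}^2$. Exactly one of the four sectors has $\Theta=0$, namely $u_b=\e^{\ii\varphi_b}$. Define ${\cal E}(\varphi)=tE_\chi(u)$ in this sector. It is within $\delta_L$ of $t\epsilon_0N_s$, which completes (C). The other three sectors lie at least $c\nu(1-\nu)-\delta_L$ higher. The term $\delta_L$ can be absorbed into $c$, because $\nu(1-\nu)\ge1/(2N_s)$.

In the sector with $\Theta=0$, the kernel of $K+H_{\rm aux}$ consists of the states
\begin{equation}
 \ket{\psi_\chi}\otimes\ket{\Phi_N}\otimes\ket{\rm aux},\qquad{\cal P}_\chi\ket{\psi_\chi}=(-1)^N\ket{\psi_\chi},
 \label{eq:GS}
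\end{equation}
where the parity condition is Eq.~\eqref{eq:gauss}. On these states $H$ acts as $tH_\chi$. This is the subspace in (D), and $\Delta$ is the bulk gap of $tH_\chi$.

For matched $N$, the GS of $H_\chi$ has the parity required in Eq.~\eqref{eq:GS}. The resulting state is the unique minimizer of the lower bound \eqref{eq:main}, and it is an eigenstate of $H$ with the same energy. It is therefore the unique GS of $H$, and (B) follows. For unmatched $N$, a legal state must contain a quasiparticle, which costs at least $\Delta$. An illegal state costs at least $c$ by Eq.~\eqref{eq:K1}. Since $P$ commutes with $H_\chi$, this proves Eq.~\eqref{eq:gap}.

In particular, $\frac12(E_{N+1}+E_{N-1})-E_N$ changes sign between periodic and antiperiodic boundary conditions, and its magnitude stays finite as $L\to\infty$ at fixed $\nu$. This is the fermion parity switch \cite{ortiz}, which Ref.~\cite{isaev} tested on short chains. The pattern of one odd and three even sectors is that of the Read--Green phase \cite{read}. It also distinguishes our state from an ordinary SF placed next to a chiral spin liquid, which would have no parity switch and would retain the degeneracy of the spin liquid.

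\paragraph*{Majorana modes at vortices.--}

Vortices can be pinned without losing the exact solution. Choose an even number $M$ of plaquettes. Thread a flux $\pi$ through each of them, by setting $\varphi_b=\pi$ on the bonds crossed by strings that join them in pairs. On these plaquettes, reverse the value of $W$ that $K$ favors (see Methods). Then $K$ has a zero mode only in the sector $u_b=\e^{\ii\varphi_b}$, and on the states \eqref{eq:GS} $H$ equals the BdG Hamiltonian $tH_\chi$ with $M$ vortices.

The bounds \eqref{eq:K1} and \eqref{eq:K2} still hold if $n_v$ counts deviations from the prescribed $W$, while Eq.~\eqref{eq:Echi} acquires an extra term $CM$. The GSs therefore have the form \eqref{eq:GS} when $tM<c\nu(1-\nu)$. A gapped free-fermion system with odd Chern number has an unpaired Majorana mode at each isolated vortex \cite{kitaev}. This result now applies directly to the number-conserving repulsive model.

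\paragraph*{Discussion.--}

We have shown that tunneling and interspecies repulsion suffice to make a gapped-fermion chiral TSF the exact GS of a 2D lattice model. The localized atoms play two roles. They support neutral fermions with an odd Chern number, and they tie the parity of those fermions to the number of itinerant atoms.

The result has clear limits. It concerns a designed lattice, and it does not settle the phase diagram of the dimer and plaquette models of Ref.~\cite{isaev}. We made no attempt to minimize the unit cell, which has of order $10^{10}$ wells, so this is not an experimental proposal. The repulsion has finite range but is not a contact interaction. Complex tunneling amplitudes break time reversal explicitly. Finally, the charge sector sits at a tuned point where the energy is independent of matched $N$, so the compressibility is infinite, as in Refs.~\cite{iemini,lang,wang17,han}. We do not prove stability under generic perturbations or at nonzero temperature.

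\section*{Methods}
\setcounter{equation}{0}
\renewcommand{\theequation}{M\arabic{equation}}

We repeatedly use the following fact, which we call {\it local comparison}. If $A,A'\ge0$ act on a finite-dimensional space and $\ker A\subset\ker A'$, then $A'\le CA$. We apply it with $A'$ a local operator and $A$ a sum of terms within a fixed distance of it, and then sum over positions. By periodicity only finitely many cases occur, and $\varphi$ can be gauged away in any such region. The constant is therefore independent of $L$, $N$ and $\varphi$.

\subsection*{Constraints on the itinerant atoms}

The itinerant network consists of {\it rooms} $r$, one for each site and one for each bond. Each site room is joined to its four bond rooms by {\it doors}. A room has one well of its own, with annihilation operator $g_r$. The own wells of the site rooms are the ones used in $B_b$.

A door between $r$ and $r'$ has two wells $g_\pm$. We assign the mode $h_{rr'}=(g_++g_-)/\sqrt2$ to $r$ and the mode $h_{r'r}=(g_+-g_-)/\sqrt2$ to $r'$. Modes of different rooms are then orthogonal. Let $N_r$ count the atoms in the modes of $r$, and define
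\begin{equation}
 a_r^\dag=w_rg_r^\dag+\frac13\sum_{r'}h_{rr'}^\dag,\qquad T_r=N_r-a_r^\dag a_r\ge0 .
\end{equation}
Normalization gives $w_r^2=5/9$ for site rooms and $w_r^2=7/9$ for bond rooms. The operator $T_r$ is a tunneling term. The flux is inserted by replacing $h^\dag_{jb}$ with $\e^{-\ii\varphi_b}h^\dag_{jb}$ in $a_j^\dag$, for each $b=(i,j)$.

We need three potentials:
\begin{equation}
 D^0_r=g_r^\dag g_r,\qquad D_{rr'}=g_-^\dag g_-,\qquad
 D^1_r=\frac14\Bigl(1-N_r-\sum_{r'}h_{r'r}^\dag h_{r'r}\Bigr)+\sum_{r'}g_{r'}^\dag g_{r'} ,
\end{equation}
where the sums run over the rooms adjacent to $r$. All three are diagonal in the well occupations. For $D^1_r$ this holds because both modes of each door enter with equal weight.

For a potential $D$, let $T$ be the sum of $T_r$ over the rooms that it involves. In each case $T+D\ge0$, and its kernel consists of the states with $T=0$ that satisfy one further condition:
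\begin{itemize}
\item $D^0_r$: the orbital $a_r$ is empty.
\item $D_{rr'}$: the state is annihilated by $a_r-a_{r'}$ (by $a_b-\e^{-\ii\varphi_b}a_j$ at a seam).
\item $D^1_r$: the orbital $a_r$ is occupied and all adjacent rooms are empty.
\end{itemize}
The first two cases follow because $D\ge0$, and because $g_r$ and $h_{rr'}$ act as $w_ra_r$ and $a_r/3$ on states with $T=0$. For the third, write
\begin{equation}
 T+D^1_r=\frac34T_r+\frac14(1-a_r^\dag a_r)+\sum_{r'}\Bigl[T_{r'}+g_{r'}^\dag g_{r'}-\frac14h_{r'r}^\dag h_{r'r}\Bigr].
\end{equation}
The smallest single-particle eigenvalue of $T_{r'}+g_{r'}^\dag g_{r'}$ in room $r'$ is $1-(1-w_{r'}^2)^{1/2}\ge1/3$. Each bracket is therefore at least $N_{r'}/12$, which proves the claim.

If $A$ is a projector on the register of a bond atom, the {\it room term}
\begin{equation}
 [A;D]\equiv T+AD=(1-A)T+A(T+D)\ge0
\end{equation}
imposes $T=0$, and imposes the condition belonging to $D$ on the component selected by $A$. A vector written in place of $A$ stands for the projector onto it.

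\subsection*{Registers and the operator $K$}

A site atom has a {\it memory} with six states: the values $0$ and $1$, and one state $b$ for each adjacent bond. The state $b$ means that the value has been lent to that bond atom.

A bond atom has two {\it slots}, one for each of its sites. A slot is unused ($\emptyset$) or shows $0$ or $1$. Besides these nine states there are three {\it starred} states, $10^*$, $01^*$ and $\star$, in which both slots count as used. In the first two the slots show the indicated values. In $\star$ they show no value. Every recorded value $1$ carries a fermion $\eta$, with a separate mode for each memory and each slot. This defines the parity of these states.

In addition, each of the eight atoms around a plaquette has a {\it counter} $x_k\in\mathbb Z_{10}$ for that plaquette, where $k=1,\dots,8$. Odd values carry a fermion $\eta$. The eight links of the plaquette are assigned the pairs $(x_1,x_2),\dots,(x_7,x_8),(x_8,x_1-2)$. This is a variant of Dijkstra's token ring \cite{dijkstra}.

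Next consider a simultaneous change $\sigma_1\to\sigma_2$, $\sigma_1'\to\sigma_2'$ of the two registers on a link $(i,b)$. Put $O=\ket{\sigma_2}\bra{\sigma_1}+{\rm h.c.}$ and $O'=\kappa\ket{\sigma_2'}\bra{\sigma_1'}+{\rm h.c.}$, with $|\kappa|=1$. The {\it transition term} is
\begin{equation}
 X^2X'^2-XX'\ge0 .
 \label{eq:trans}
\end{equation}
If the change preserves the parity of each register, we take $X=O$, $X'=O'$ and $\kappa=1$. If it moves a fermion $\eta$ across the link, we take $X=\ii\beta_{ib}O$ and $X'=\ii\beta_{bi}O'$. Then $XX'=-\ii u_{ib}OO'$, and we choose $\kappa$ so that the move is $u_{ib}$ times the bare transfer $\eta^\dag\eta$. The product $XX'$ also connects $(\sigma_1,\sigma_2')$ with $(\sigma_2,\sigma_1')$. In every use below, both of these combinations are forbidden by item 1.

The operator $K$ is the sum of the following terms, over all bonds $b=(i,j)$, links and plaquettes.
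\begin{enumerate}
\item {\it Compatibility.} On each link, the projector onto register states that violate one of two rules. The memory of a site is $b$ if and only if its slot in $b$ is used. Each counter pair has the form $(x+1,x)$, or $(x,x)$ with $x$ even.
\item {\it Occupancy.} For $r=i$ and $r=j$, the terms $[\text{slot of }r\text{ shows }0;\,D^0_r]$ and $[\text{slot of }r\text{ shows }1\text{ and the state is not }10^*;\,D^1_r]$. Also the terms $[\ket{10^*};D^1_b]$ and $[1-\ket{10^*}\bra{10^*};D^0_b]$.
\item {\it Lending.} For $n=0,1$, the transition from (memory $n$, slot $\emptyset$) to (memory $b$, slot $n$). It acts on unstarred states and leaves the other slot unchanged.
\item {\it Starring.} The projectors onto $\ket{\star}-\ket{00}+\zeta_b^*\ket{11}$ and onto $\ket{01^*}-\ket{01}$, and the term $[\ket{10}+\ket{10^*};D_{ib}]$. In $\ket{11}$ the fermions are ordered as $\eta_i^\dag\eta_j^\dag$.
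\item {\it Exchange.} The term $[\ket{10^*}+\ket{01^*};D_{bj}]$.
\item {\it Counting.} For each counter pair and each even $x$, the transition $(x+1,x)\to(x+2,x+1)$.
\end{enumerate}

\subsection*{Zero modes and lower bounds for $K$}

\paragraph*{Counters.--}
Suppose that the counters of a plaquette are compatible. The eight differences within the pairs are $0$ or $1$, and they add up to $2$ modulo $10$. Their sum is therefore $2$. No two odd counters are adjacent, so this sum is twice the number of odd counters. Hence exactly one counter is odd.

The position and value of the odd counter determine the others, which gives $40$ compatible states. Item 6 joins them into a single cycle, along which the fermion circles the plaquette five times. On these states item 6 is the Laplacian of a cycle with total phase $W^5=W$. It has one zero mode if $W=1$ and none if $W=-1$. Local comparison gives $K\ge cn_v$. To favor $W=-1$ instead, one reverses the sign of $XX'$ in one of the $40$ transitions.

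\paragraph*{Legal states.--}
A basis state is legal if all $T_r=0$, item 1 is satisfied, and the orbitals are occupied as follows.
\begin{itemize}
\item The orbital $a_b$ is occupied exactly when bond $b$ is in the state $10^*$. In that case $a_i$ and $a_j$ are empty.
\item If bond $b$ is in the state $\star$, then $a_i$ and $a_j$ have equal occupations.
\item In all other cases the occupation of $a_i$ equals the value recorded for site $i$.
\end{itemize}
These conditions define commuting local projectors $Y$ onto their violations, and $P=\prod(1-Y)$.

Each $Y$ annihilates the common kernel of the nearby terms of $K$. Items 1 and 2 show this directly, except in two cases. If a value is in the memory, item 3 equates that component with one in which the value is in a slot, without acting on the rooms. If a bond is in the state $\star$, item 4 gives $\bra{\star}\psi\rangle=\bra{00}\psi\rangle-\zeta_b\bra{11}\psi\rangle$. In both cases item 2 then applies. Local comparison gives $K\ge c\sum Y\ge c(1-P)$, and Eq.~\eqref{eq:K1} follows.

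For a term $K_k$ of $K$, let $\Lambda_k$ be the product of $1-Y$ over all $Y$ that overlap it. The operator $\Lambda_kK_k\Lambda_k$ commutes with $P$, and by the triangle inequality it is at most $2K_k+C(1-\Lambda_k)$. Summing over $k$ gives
\begin{equation}
 K\ge c\,[\,(1-P)+PKP\,].
 \label{eq:PKP}
\end{equation}

\paragraph*{Coordinates on the legal space.--}
Apart from the counters, a legal basis state is specified by two independent pieces of data. The first is a {\it pattern} $\omega$. It says whether each value is in its memory or lent to one of the four bonds, and whether each bond that holds two values is starred. The second is the list of values $n_i\in\{0,1\}$, with $\sum_in_i=N$. A starred bond with values $00$ or $11$ is in the state $\star$, and the two cases differ in the rooms. With one odd counter per plaquette, ${\cal P}_{\rm reg}=(-1)^{N+N_s}=(-1)^N$.

We fix the phases of the basis states as follows. Each site with $n_i=1$ contributes a factor $\eta^\dag a^\dag$, where $\eta$ is the mode that records the value and $a$ is the orbital that holds the atom. This factor is multiplied by $u_{ib}$ if the value is lent to $b$. For a bond in the state $\star$ with values $11$, the two factors are replaced by $\zeta_bu_ba_i^\dag a_j^\dag$. All these factors are even, so no ordering signs arise.

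Write a legal vector as a collection $\psi_\omega$ of wavefunctions of the $n_i$ and the counters. Let $\omega\sim\omega'$ mean that two patterns differ by lending one value or by starring one bond. Let $S_b$ be the Hermitian unitary that fixes the values $00$ and $11$ on $b$ and maps $\ket{10}$ to $u_b\e^{\ii\varphi_b}\ket{01}$.

Items 1 and 2 vanish on legal states. For $D^1_i$ this uses the fact that a bond room adjacent to $i$ is occupied only if that bond holds the value of $i$ and is in the state $10^*$. Each term of items 3 and 4 penalizes the difference between two amplitudes with the same values and neighboring patterns, and all such pairs occur. Item 5 is proportional to $1-S_b$ when $b$ is starred and vanishes otherwise. Thus $\bra\psi K\ket\psi$ lies between two positive multiples of
\begin{equation}
 \sum_{\omega\sim\omega'}\Vert\psi_\omega-\psi_{\omega'}\Vert^2
 +\sum_b\ \sum_{\omega:\,b\ {\rm starred}}\bra{\psi_\omega}(1-S_b)\ket{\psi_\omega}
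 +\bra\psi K_{\rm count}\ket\psi ,
 \label{eq:form}
\end{equation}
where $K_{\rm count}$ is the sum of the terms in item 6.

Any pattern $\omega$ can be turned into a pattern $\omega'$ with $b$ starred in at most seven steps near $b$. One unstars at most two bonds, returns the two values to their memories, lends them to $b$, and stars $b$. Along this path,
\[
 \Vert(1-S_b)\psi_\omega\Vert\le\Vert(1-S_b)\psi_{\omega'}\Vert+2\Vert\psi_\omega-\psi_{\omega'}\Vert .
\]
Each step, and each pair $(b,\omega')$, is used by a bounded number of pairs $(b,\omega)$. Squaring and summing, with $(1-S_b)^2=2(1-S_b)$, we obtain on the legal space
\begin{equation}
 PKP\ge c\,H_S,\qquad H_S=\sum_b(1-S_b).
 \label{eq:HS}
\end{equation}

Suppose that $u_b\e^{\ii\varphi_b}=1$ on all bonds. The set of patterns is connected, so Eq.~\eqref{eq:form} vanishes exactly when $\psi_\omega$ is independent of $\omega$, symmetric in the $n_i$, and in the zero mode of every counter cycle. For each $N$ this defines a single state $\ket{\Phi_N}$. It has equal amplitudes for all patterns and all lists of values with $\sum_in_i=N$.

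\paragraph*{Twisted boundary conditions.--}
We bound $H_S$ for $n_v=0$ by a path comparison of the kind used for Markov chains \cite{diaconis}. For a self-avoiding path $b_1,\dots,b_m$ between sites $i$ and $j$, the operator $S_{\rm path}=S_{b_1}\cdots S_{b_m}\cdots S_{b_1}$ exchanges $n_i$ and $n_j$ with the phase accumulated along the path. Telescoping and the Cauchy--Schwarz inequality give, for normalized $\psi$,
\[
 \Vert(1-S_{\rm path})\psi\Vert^2\le8m\sum_{b\in{\rm path}}\langle1-S_b\rangle .
\]

Let $i$ and $j$ lie in different columns. Join them by two paths, which follow the row of $i$ in opposite directions and then go up the column of $j$. Both have $m\le2L$, and their phases differ by $\Theta_x$. Therefore
\begin{equation}
 4\sin^2\frac{\Theta_x}{2}\,\langle(n_i-n_j)^2\rangle
 =\Vert(S_{\rm path}-S_{\rm path'})\psi\Vert^2
 \le64L\sum_{b\,\in\,{\rm row}(i)\,\cup\,{\rm column}(j)}\langle1-S_b\rangle .
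 \label{eq:paths}
\end{equation}

Let $\Sigma_0$ and $\Sigma_1$ be the sums of $(n_i-n_j)^2$ over ordered pairs in the same column and in different columns, so that $\Sigma_0+\Sigma_1=2N(N_s-N)$. For values $0$ and $1$ we have $(n_i-n_j)^2\le(n_i-n_k)^2+(n_k-n_j)^2$. Averaging over $k$ in the other columns gives $\Sigma_0\le2\Sigma_1/L$, and hence $\Sigma_1\ge N(N_s-N)$.

Now sum Eq.~\eqref{eq:paths} over the pairs. Each bond appears at most $L^3$ times, so
\[
 H_S\ge\frac1{16}\,\nu(1-\nu)\sin^2\frac{\Theta_x}{2}.
\]
The same bound holds with $\Theta_y$. Together with Eqs.~\eqref{eq:PKP} and \eqref{eq:HS}, this proves Eq.~\eqref{eq:K2}.

\paragraph*{Pair correlations.--}
On legal states $B_b$ acts as $\frac59a_ja_i$, and it does not change the registers. A nonzero matrix element of $B_b^\dag B_{b'}$ between legal basis states therefore requires that none of the four values involved be recorded. All four sites must then belong to bonds in the state $\star$. The two sites of such a bond have equal occupations both before and after, so these bonds are $b$ and $b'$ themselves.

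With our phases, $B_b$ turns the starred values $11$ into $00$ with amplitude $\frac59z_b$, where $z_b=\zeta_bu_b$. The sum over values gives the factor $\binom{N_s-4}{N-2}/\binom{N_s}{N}$. This is Eq.~\eqref{eq:odlro}, with $R_{bb'}$ equal to $(5/9)^2$ times the fraction of patterns in which both bonds are starred. Every pattern can be mapped to such a pattern by changes near $b$ and $b'$, and this map has a bounded number of preimages. Hence $R_{bb'}\ge c$.

\subsection*{Solution of the neutral Hamiltonian}

Write $H_\chi=\frac\ii2\sum_{mn}{\cal A}_{mn}\xi_m\xi_n$, where $\xi$ lists the Majorana components of the $f_i$ and then the $\chi$ operators. The real antisymmetric matrix ${\cal A}$ factorizes as
\begin{equation}
 {\cal A}=\begin{pmatrix}{\cal A}_0&{\cal B}\\-{\cal B}^T&{\cal G}\end{pmatrix}
 ={\cal M}^T\begin{pmatrix}{\cal A}_0+{\cal B}{\cal G}^{-1}{\cal B}^T&0\\0&{\cal G}\end{pmatrix}{\cal M},
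 \qquad
 {\cal M}=\begin{pmatrix}1&0\\-{\cal G}^{-1}{\cal B}^T&1\end{pmatrix}.
\end{equation}
Here ${\cal G}$ has one $4\times4$ block per bond. Each block has determinant $1$, whatever the coefficient of $\ii\chi_{bi}\chi_{bj}$.

Setting the four $\chi$ rows of ${\cal A}\xi$ to zero gives $\chi_{ib}=u_b\gamma_{jb}$ and $\chi_{jb}=-u_b\gamma_{ib}$. The term ${\cal B}{\cal G}^{-1}{\cal B}^T$ thus contributes $\ii u_b\gamma_{ib}\gamma_{jb}$ on each bond, and the upper block describes
\begin{equation}
 H_f=\sum_i(2f_i^\dag f_i-1)+\sum_{b=(i,j)}u_b\bigl(\zeta_bf_i^\dag f_j^\dag-f_i^\dag f_j+{\rm h.c.}\bigr).
\end{equation}

For $n_v=0$ this is the lattice $p_x+\ii p_y$ model. Its band energy is $\epsilon_{\bm k}=2-2\cos k_x-2\cos k_y$, and its gap function is proportional to $\sin k_x+\ii\sin k_y$. The gap function vanishes only at $(0,0)$, $(\pi,0)$, $(0,\pi)$ and $(\pi,\pi)$, where $\epsilon_{\bm k}=-2,2,2,6$. Hence $H_f$ is gapped, and its Chern number is $\pm1$ because exactly one of these zeros has $\epsilon_{\bm k}<0$ \cite{read}.

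For periodic $u$ these four momenta are unpaired and only $(0,0)$ is occupied, so the GS of $H_f$ is odd. In the other three sectors all momenta are paired, since $L$ is even, and the GS is even.

Now scale the off-diagonal block of ${\cal M}$ to zero, and then remove $\ii\chi_{bi}\chi_{bj}$ from the lower block. The matrix stays invertible at every momentum along this path. So $H_\chi$ is gapped, and neither its Chern number nor the value of ${\cal P}_\chi$ in its GS changes. The path ends at $H_f-\sum Z_{ib}Z_{bi}$, whose GS has $Z_{ib}Z_{bi}=1$ on every link. This gives the Chern number and the parities stated in the main text.

To prove Eq.~\eqref{eq:Echi}, we use $E_\chi=-\frac12{\rm Tr}\,|\ii{\cal A}|$. Choose smooth functions $F_-(x)\le|x|\le F_+(x)$ that equal $|x|$ on the Bloch spectrum of the vortex-free system. This is possible because that spectrum excludes zero. The norm of ${\cal A}$ is bounded uniformly in $u$. On the corresponding interval, $F_\pm$ can be approximated by polynomials of degree $m$ with an error that decays faster than any power of $m$.

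A diagonal element of such a polynomial in $\ii{\cal A}$ is a sum over closed walks of length at most $m$. It equals its value on the infinite vortex-free lattice whenever $m\le c\min(d,L)$, where $d$ is the distance to the nearest plaquette with $W=-1$. Summing the errors over positions gives $|{\rm Tr}\,F_\pm(\ii{\cal A})+2\epsilon_0N_s|\le Cn_v+\delta_L$, where $\epsilon_0$ is the energy per cell of the infinite lattice. Equation \eqref{eq:Echi} follows.

\subsection*{Realization with density-density repulsion}

An interaction between two localized atoms is of density-density form if it is diagonal in the wells of both. The difficulty is that the single-atom factors in $K$ and $H_\chi$ do not all commute. In particular, $X=\ii\beta_{ib}O$ anticommutes with $Z_{ib}$. We resolve this with the auxiliary factor, which has two parts.

\paragraph*{Three versions of the link term.--}
Each end of each link receives two qubits, with Pauli matrices $\tau_2$ and $\tau_3$. Primes refer to the other end. We add the four {\it Bell terms} $1-\tau^x_m\tau^{x\prime}_m$ and $1-\tau^z_m\tau^{z\prime}_m$, with $m=2,3$. They have a unique common zero mode. At each end define
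\begin{equation}
 s_1=Z,\qquad s_2=Z\tau^z_2,\qquad s_3=Z\tau^z_3 .
\end{equation}
All the operators $s_m$ of an atom commute with each other. On the zero mode of the Bell terms, $s_ms_m'=ZZ'$ for every $m$.

In each transition term \eqref{eq:trans} that moves a fermion, we replace $X$ with $X\tau^x_2\tau^x_3$, and likewise $X'$. This changes nothing on the zero mode of the Bell terms. Among the operators $s_m$ of that link, $X\tau_2^x\tau_3^x$ anticommutes only with $s_1$, $\tau^x_2$ only with $s_2$, and $\tau^x_3$ only with $s_3$. These three operators commute with the $s_m$ of the other links. All remaining single-atom factors in $K$ and in the Bell terms commute with every $s_m$.

\paragraph*{Choice of wells.--}
Let $k$ label the room terms, compatibility terms, modified transition terms and Bell terms, which we denote by $K_k$. Each atom receives a {\it pointer}, with one state $\ket k$ for each such term that acts on it. The factors of $K_k$ on this atom commute with each other. Choose an orthonormal basis $\ket{v}_k$ of the atom's other degrees of freedom that diagonalizes these factors, together with all the $s_m$ that commute with them. {\it We define the wells of the cluster to be the states $\ket k\otimes\ket v_k$.}

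Let $\Pi_k$ be the projector onto pointer state $k$ for the one or two atoms on which $K_k$ acts. Put $\widetilde K_k=\Pi_kK_k$ for a two-atom term. For a room term put
\[
 \widetilde K_k=T+\Pi_kAD=(1-\Pi_k)T+\Pi_kK_k .
\]
These operators are non-negative, and their interaction parts are diagonal in the wells.

For a given pointer state and a given link, at most one of $s_1,s_2,s_3$ fails to be diagonal. For any pointer states $k,k'$ at the two ends of a link, we can therefore choose an index $m=m(k,k')$ such that both $s_m$ and $s_m'$ are diagonal. The Hamiltonian is
\begin{equation}
 H=\sum_{\rm atoms}\bigl(1-\ket o\bra o\bigr)+\sum_k\widetilde K_k+K^{(1)}+tH_\chi^{(1)}
 -t\sum_{\rm links}\sum_{kk'}\ket{kk'}\bra{kk'}\;s_{m(k,k')}\,s'_{m(k,k')} .
 \label{eq:full}
\end{equation}
Here $\ket o$ is the uniform superposition of the pointer states of an atom. The operator $K^{(1)}$ is the sum of the single-atom projectors in item 4, and $H^{(1)}_\chi$ consists of the first two sums in Eq.~\eqref{eq:Hchi}.

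Every term of Eq.~\eqref{eq:full} is a sum of single-particle operators and finite-range $e$-$g$ density interactions. It remains to fix the sign of the latter. Each bond cluster has $\sum_pn^e_p=1$, so adding $C(\sum_pn^e_p-1)\,n^g_x$ for each $g$-well $x$ within range leaves $H$ unchanged. For large $C$ this makes every $U_{px}\ge0$, at the price of a shift in the well depths. Thus $H$ has the form \eqref{eq:H}.

\paragraph*{Derivation of Eq.~\eqref{eq:main}.--}
Let $H_{\rm aux}$ be the sum of the Bell terms and the operators $1-\ket o\bra o$. Let $H_+\ge0$ be the first three terms of Eq.~\eqref{eq:full}.

A state annihilated by the terms of $H_+$ in some region has its pointers there in the state $\ket o$. The expectation of each $\Pi_k$ in that pointer state is positive, so the state is annihilated by each $K_k$ inside the region. This includes the Bell terms, and hence also the unmodified terms of $K$. Local comparison gives $H_+\ge c(K+H_{\rm aux})$. Conversely, $H_+$ annihilates $\ker(K+H_{\rm aux})$.

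Finally, write $H=H_++tH_\chi+t{\cal R}$. On each link, ${\cal R}$ equals $\sum_{kk'}\ket{kk'}\bra{kk'}(ZZ'-s_ms_m')$. The bracket is zero for $m=1$ and equals $ZZ'(1-\tau^z_m\tau^{z\prime}_m)$ for $m=2,3$. Therefore ${\cal R}\ge-H_{\rm aux}$, and ${\cal R}$ annihilates $\ker H_{\rm aux}$. Taking $t\le c/2$ gives Eq.~\eqref{eq:main}.

\end{document}
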